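\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{itemsep=1pt,topsep=3pt}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{Positive braid closures and interval homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, direct proof of Nie's theorem on taut foliations in Dehn surgeries on positive braid closures. The foliation is written down from one interval homeomorphism per crossing, and no lamination theory is used. The proof covers every non-split positive braid closure $L_1\cup\dots\cup L_n$ other than the unknot and the connected sums of Hopf links, and every rational multislope with $s_k<2g(L_k)-1$ for all $k$.
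\end{abstract}

\maketitle

\section{Introduction}

According to the L-space conjecture \cite{BGW13,Juh15}, three conditions on an irreducible rational homology $3$-sphere should coincide:
\begin{enumerate}[label=(\alph*)]
\item it is not an L-space;
\item its fundamental group is left-orderable;
\item it has a co-oriented taut foliation.
\end{enumerate}
Condition (c) is known to imply (a) \cite{OS04,Bow16,KR17}. To test the converse, one must build foliations on manifolds that Floer homology identifies as non-L-spaces.

Surgeries on positive braid knots are a natural test. If such a knot $K$ is nontrivial, then no slope below $2g(K)-1$ gives an L-space \cite{KMOS07,RR17}. Building on Roberts's work on fibered knots \cite{Rob01}, Krishna found taut foliations for all these slopes when $K$ is a positive $3$-braid closure \cite{Kri20}, and for slopes below $g(K)+1$ whenever $g(K)\ge2$ \cite{Kri25}. Nie \cite{Nie26} then obtained the whole range, for every non-split positive braid closure that has a knotted component. We give a simpler proof of Nie's theorem, in a slightly stronger form.

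\begin{maintheorem}
Let $L=L_1\cup\dots\cup L_n\subset S^3$ be a non-split positive braid closure which is neither the unknot nor an iterated connected sum of Hopf links. If $s_k<2g(L_k)-1$ is a rational number for each $k$, then $(s_1,\dots,s_n)$-surgery on $L$ has a co-oriented taut foliation.
\end{maintheorem}

Every component of an excluded link is unknotted, so this contains the main theorem of \cite{Nie26}. It also applies to links such as $T(2,4)$ and $T(3,3)$. The excluded links are true exceptions: their sufficiently negative integer surgeries bound negative definite plumbings without bad vertices, and so are L-spaces \cite{OS03}.

Our foliations are topological, and \emph{taut} means that some closed transversal meets every leaf. The leaves can be made smooth by an isotopy \cite{Cal01}.

The proof in \cite{Nie26} splits a branched surface along curves found by a greedy algorithm, verifies eight properties of those curves, and examines twelve local models of the boundary train track. It then applies Li's theory of laminar branched surfaces \cite{Li02,Li03}. Massoni and Zung \cite{MZ26} have since developed a general approach to boundary multislopes through contact geometry. We need none of these tools.

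Instead, we assign to each crossing of an $m$-strand braid a homeomorphism of $[0,m]$ of a certain form, which involves a positive number called its twist. If the product of these maps is the identity, they define a taut foliation whose boundary slopes are the blackboard framings minus the twists. A map of twist greater than $1$ can be prescribed at will on one of the $m$ unit intervals. So $m$ such maps should suffice to make the product trivial, and a cost of one unit of twist per strand is exactly what produces the bound $2g-1$. We treat $m-2$ of the intervals one after another, and the remaining two by a contraction argument.

Several ingredients come from earlier work. The handlebody in Section~\ref{sec:foliation} is essentially a fibered neighborhood of Nie's unsplit branched surface, seen from the other side, and the fact that its complement is a product ball is his. Our special crossings, and their count on each component, are modeled on his Type~X crossings. Removing holonomy by infinite repetition is an idea found in \cite{Gab92} and in the treatment of cycles in \cite{Li02}. Section~\ref{sec:word} refines the familiar argument that produces the square of a generator in a positive braid \cite[Lemma~1]{BD16}. We prove everything that we use from these sources.

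Section~\ref{sec:foliation} turns a solution of the holonomy equation into a foliation. Section~\ref{sec:equation} solves that equation for braid words with Properties \ref{W1}--\ref{W4}, and Section~\ref{sec:word} finds such a word. Section~\ref{sec:conclusion} deduces the Main Theorem.

\section{Foliation construction}\label{sec:foliation}

In this section and the next, $w$ is a positive word in $\sigma_1,\dots,\sigma_{m-1}$, with $m\ge2$, in which every generator occurs. Its closure is $L=L_1\cup\dots\cup L_n$. The component $L_k$ has $m_k$ strands and $N_k$ self-crossings.

We identify the letters of $w$ with the crossings and number them $1,\dots,N$. A letter $\sigma_i$ has \emph{index} $i$. At such a crossing, the over-strand moves from row $i$ to row $i+1$ and the under-strand moves from row $i+1$ to row $i$. All homeomorphisms between intervals are increasing.

\subsection{Crossing maps}

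Given $a>0$ and a homeomorphism $f\colon[0,1]\to[0,a]$, define homeomorphisms $\xi,\eta\colon[-1,1]\to[0,1+a]$ by
\[
\xi(x)=\begin{cases}f(x+1),&x\le0,\\ a+x,&x\ge0,\end{cases}
\qquad
\eta(x)=\begin{cases}x+1,&x\le0,\\ 1+f(x),&x\ge0.\end{cases}
\]

\begin{definition}
The homeomorphism $\Phi=\eta^{-1}\xi$ of $[-1,1]$, extended to $\mathbb R$ by the identity, is a \emph{crossing map} of \emph{twist} $a$. A crossing map for a letter of index $i$ is such a map translated so that it acts on $[i-1,i+1]$.
\end{definition}

The rest of this section proves the following criterion.

\begin{theorem}\label{thm:criterion}
Suppose that crossing maps $\Phi_1,\dots,\Phi_N$ for the letters of $w$ satisfy the \emph{holonomy equation}
\begin{equation}\label{eq:holonomy}
\Phi_N\circ\dots\circ\Phi_1=\id .
\end{equation}
Let $\theta_k$ be the sum of the twists at the crossings whose under-strand lies on $L_k$. If every $\theta_k$ is rational, then surgery on $L$ with multislope $(N_1-\theta_1,\dots,N_n-\theta_n)$ has a co-oriented taut foliation.
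\end{theorem}

\subsection{A model for the link exterior}

Let $U=D^2\times[0,m]$ be a standard solid cylinder in $\mathbb R^3\subset S^3$. Its boundary consists of two \emph{lids} and the \emph{wall} $\partial D^2\times[0,m]$. The braid will run around the wall, clockwise as seen from above, with row $i$ between heights $i-1$ and $i$.

Choose disjoint arcs $T_1,\dots,T_N$ in this order on $\partial D^2$. For a crossing $c$ of index $i$, let $Q_c=T_c\times[i-1,i+1]$. This rectangle has an entry side and an exit side. The circles of integer height cut the rest of the wall into \emph{strips}, one for each edge of the diagram. We modify $U$ in two ways; see Figure~\ref{fig:crossing}.
\begin{enumerate}
\item At each crossing $c$ of index $i$, attach an untwisted $1$-handle, called an \emph{arch}, that passes diagonally in front of $Q_c$. One foot covers the end of the strip arriving at $Q_c$ in row $i$. The other covers the beginning of the strip departing in row $i+1$. An arch has upper, lower, inner and outer faces.
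\item Any two cyclically consecutive rectangles of index $i$ are joined by an arc of the wall at height $i$. Slit $U$ along a shallow horizontal half-disk with this arc as its straight side, and open the slit into a thin \emph{groove}. The floor and the ceiling of the groove meet along a \emph{cusp arc}.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\fill[gray!20] (-1.2,-1) rectangle (1.2,1);
\draw[dashed] (-1.2,-1) rectangle (1.2,1);
\draw[very thick] (-4,1)--(4,1) (-4,-1)--(4,-1) (-4,0)--(-1.2,0) (1.2,0)--(4,0);
\draw[blue,thick,->] (4,0.5)--(1.2,0.5)--(-1.2,-0.5)--(-4,-0.5);
\filldraw[fill=white] (1.7,-1)--(1.2,-1)--(-1.2,0)--(-1.7,0)--(-1.7,1)--(-1.2,1)--(1.2,0)--(1.7,0)--cycle;
\draw[blue,thick,->] (4,-0.5)--(1.2,-0.5)--(-1.2,0.5)--(-4,0.5);
\node at (0.55,0.68) {$Q_c$};
\node[right] at (4,1) {$i+1$};
\node[right] at (4,0) {$i$};
\node[right] at (4,-1) {$i-1$};
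\end{tikzpicture}
\caption{A positive crossing seen from outside the cylinder. The white band is the arch, the thick lines are grooves or edges of lids, and the arrows are the link.}
\label{fig:crossing}
\end{figure}

Call the resulting handlebody $H$. Let $R_+$ be the union of the top lid, the floors and the upper faces. Let $R_-$ be the union of the bottom lid, the ceilings and the lower faces. The remaining part $V$ of $\partial H$ consists of the strips (less the feet), the outer faces, and one annulus $O_c$ for each crossing. This annulus is the union of $Q_c$ and the inner face of the arch.

\begin{lemma}\label{lem:disks}
The surfaces $R_+$ and $R_-$ are disks.
\end{lemma}

\begin{proof}
The upper face at a crossing $c$ of index $i$ is a band. It joins the floor of the groove that ends at $c$ to a floor at height $i+1$, or to the top lid. Each groove ends at exactly one crossing, so these bands join the floors and the top lid in the pattern of a tree. Likewise, each lower face joins the ceiling of the groove that begins at its crossing to a ceiling one unit lower, or to the bottom lid.
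\end{proof}

Now lay solid tubes along the strips. At each crossing, one tube runs along the outer face of the arch. The other passes through the opening under the arch and fills it. Together the tubes form a neighborhood $\nu(L)$ of $L$ with $\nu(L)\cap H=V$.

The complement of $V$ in $\partial\nu(L)$ is a union of bigons, one for each arc of $L$ between consecutive undercrossings. Each bigon has one side on $R_+$ and one on $R_-$, and its corners are endpoints of cusp arcs.

\begin{lemma}\label{lem:exterior}
The exterior of $L$ is obtained from $H$ by gluing $R_+$ to $R_-$. The gluing fixes the cusp arcs, matches the two sides of each bigon, and matches the centers of the two lids.
\end{lemma}

\begin{proof}
Cut $\nu(L)$ along meridian disks into short pieces, which fill the openings under the arches, and long pieces between them. A short piece is a $2$-handle attached along some $O_c$, and it cancels the arch at $c$. After these are attached, each long piece is a ball attached along a disk, namely a band in $V$ together with two meridian disks. Hence $H\cup\nu(L)$ is a ball.

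By Alexander's theorem, the closure $P$ of its complement is also a ball. The boundary of $P$ consists of the bigons and the disks $R_\pm$. Thus $P$ is a product $R_+\times[0,1]$ with the fibers over the cusp arcs shrunk to points, and the bigons are unions of fibers. We may choose the product structure so that one fiber joins the centers of the lids. The exterior is $H\cup P$, and collapsing the fibers of $P$ does not change its homeomorphism type.
\end{proof}

\subsection{The foliation and its boundary slopes}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Foliate the strips horizontally. Foliate $Q_c$ by the segments from height $x$ on its entry side to height $\Phi_c(x)$ on its exit side. By \eqref{eq:holonomy}, every leaf on the wall closes up after one turn, so the leaves are graphs of functions $h_z\colon\partial D^2\to[0,m]$, increasing in $z\in[0,m]$.

Extend this foliation over $U$ by the graphs of $\chi h_z+(1-\chi)z$. Here $\chi$ is a radial cutoff function that vanishes near the center of $D^2$ and equals $1$ on a collar containing the slits. Each slit then lies in a leaf. Give each arch the product foliation that matches its two feet by a translation of heights.

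We obtain a foliation of $H$, co-oriented upward, tangent to $R_\pm$ and transverse to $V$. By Lemma~\ref{lem:exterior}, it descends to a co-oriented foliation of the exterior of $L$, transverse to the boundary. The axis of $U$ becomes a closed transversal. It meets every leaf, because every leaf enters $U$.

Next we put a transverse measure on the boundary foliation. On the strips and the outer faces, use height. On $Q_c$, shift heights to $[-1,1]$ and label the segment from $x$ to $\Phi_c(x)$ by
\[
\xi(x)=\eta(\Phi_c(x))\in[0,1+a],
\]
where $a,f,\xi,\eta$ are the data of $\Phi_c$. A leaf of the inner face joins height $y-1$ on the entry side to height $y$ on the exit side, for some $y\in[0,1]$. It therefore joins the labels $f(y)$ and $1+f(y)$. So Lebesgue measure on the labels extends over $O_c$. It agrees with height on the two strips of the under-strand, since $\xi|_{[0,1]}$ and $\eta|_{[-1,0]}$ are translations.

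The foliation of the torus $\partial\nu(L_k)$ thus has an invariant transverse measure with full support and no atoms. Hence it is linear, and its direction is the kernel of the cohomology class $\omega$ of the measure.

Let $\mu$ be the meridian that crosses a strip upward, so that $\omega(\mu)=1$. Let $\ell$ be the longitude that follows the middle of the strips and outer faces, and crosses $Q_c$ directly at each undercrossing. There it passes from label $a+\frac12$ to label $\frac12$, and elsewhere it follows leaves. So $\omega(\ell)=-\theta_k$, and the leaves have direction $\ell+\theta_k\mu$.

The curve $\ell$ is the blackboard framing, which has slope $N_k$. Since the braid runs clockwise and $\mu$ rises between the link and the wall, $\mu$ has linking number $-1$ with $L_k$. The leaves therefore have slope $N_k-\theta_k$. If these slopes are rational, the boundary leaves are circles, and we cap them with the meridian disks of the surgery tori. The same closed transversal meets all the resulting leaves.
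\end{proof}

\section{Solving the holonomy equation}\label{sec:equation}

In this section, we assume that there is an index $t$ for which $w$ has the following properties. Section~\ref{sec:word} shows that they can be arranged.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} Each generator occurs at least twice, and $\sigma_t$ occurs at least three times.
\item\label{W2} For $t\le i\le m-2$, the first $\sigma_i$ precedes the first $\sigma_{i+1}$.
\item\label{W3} For $2\le i\le t$, the last $\sigma_{i-1}$ precedes the last $\sigma_i$.
\item\label{W4} Between the first and second $\sigma_t$ there is no $\sigma_{t+1}$, and there are either none or all of the letters $\sigma_{t-1}$.
\end{enumerate}

Call the first $\sigma_i$ for each $i\ge t$, and the last $\sigma_i$ for each $i\le t$, \emph{special}. Call all other crossings \emph{ordinary}.

\begin{lemma}\label{lem:count}
Exactly $m_k$ special crossings have their under-strand on $L_k$.
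\end{lemma}

\begin{proof}
For $i\ge t$, Property~\ref{W2} shows that the under-strand of the first $\sigma_i$ begins the braid in row $i+1$. For $i\le t$, Property~\ref{W3} shows that the under-strand of the last $\sigma_i$ ends the braid in row $i$. Closing the braid identifies its beginning with its end. So the special crossings correspond to the $m$ points where $L$ meets this cross-section, and $m_k$ of those points lie on $L_k$.
\end{proof}

\subsection{Small and large twists}

We work on $[-1,1]$. A crossing map is \emph{linear} if $f(y)=ay$. When $a<1$, the linear map has slopes
\begin{equation}\label{eq:linear}
a\ \text{ on }[-1,0],\qquad 1\ \text{ on }[0,1-a],\qquad 1/a\ \text{ on }[1-a,1].
\end{equation}
It sends $0$ to $a-1<0$ and $1-a$ to $0$.

If $\Phi$ is a crossing map, then its \emph{mirror} $x\mapsto-\Phi^{-1}(-x)$ is a crossing map of the same twist, given by the function $y\mapsto a-f(1-y)$. A linear map is its own mirror.

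\begin{lemma}\label{lem:large}
Let $a>1$ and $0<q<1$. Fix a homeomorphism $\kappa\colon[0,a-1]\to[0,q]$, and extend it by the identity to negative numbers.
\begin{enumerate}[label=(\alph*)]
\item For each homeomorphism $u\colon[0,1]\to[q,1]$, there is a crossing map $\Phi$ of twist $a$ with
\[
\Phi(y)=u(y),\qquad \Phi(u(y)-1)=\kappa(y+a-2)\qquad(0\le y\le1),
\]
whose restriction to $[-1,q-1]$ does not depend on $u$.
\item For each homeomorphism $v\colon[-1,0]\to[-1,-q]$, there is a crossing map $\Phi$ of twist $a$ with
\[
\Phi^{-1}(x)=v(x),\qquad \Phi^{-1}(v(x)+1)=-\kappa(a-2-x)\qquad(-1\le x\le0),
\]
such that the restriction of $\Phi^{-1}$ to $[1-q,1]$ does not depend on $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), define $f$ by $f^{-1}=\kappa$ on $[0,a-1]$ and $f^{-1}(y+a-1)=u(y)$ for $y\in[0,1]$. Then $\Phi=u$ on $[0,1]$, and $\Phi(x)=\kappa(f(x+1)-1)$ on $[-1,0]$. The other two assertions follow from this formula. Part (b) is the mirror of (a).
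\end{proof}

\subsection{Construction of the maps}

\begin{theorem}\label{thm:solve}
Suppose that $w$ satisfies \ref{W1}--\ref{W4}. For any real numbers $\theta_k>m_k$, equation \eqref{eq:holonomy} has a solution in which the twists at the undercrossings of $L_k$ add up to $\theta_k$, for every $k$.
\end{theorem}

\begin{proof}
Fix $0<\delta<\frac12$ with $\theta_k-N\delta>m_k$ for all $k$, and let $0<\eps\le\delta$ be a parameter. The second $\sigma_t$ is ordinary by \ref{W1}; give it the linear map of twist $\eps$. Give every other ordinary crossing the linear map of twist $\delta$.

Divide what remains of $\theta_k$ equally among the $m_k$ special crossings of Lemma~\ref{lem:count}. Their twists then lie in a compact subset of $(1,\infty)$ that does not depend on $\eps$. It remains to choose their maps so that $\Psi=\Phi_N\circ\dots\circ\Phi_1$ is the identity.

\begin{claim}\label{claim:outer}
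The special maps of index other than $t$ can be chosen so that $\Psi=\id$ outside $[t-1,t+1]$, whatever the two special maps of index $t$ may be. They can be taken piecewise linear, with slopes bounded away from $0$ and $\infty$ uniformly in $\eps$.
\end{claim}

\begin{proof}
We treat $i=m-1,\dots,t+1$ in descending order. Suppose that the special maps of index greater than $i$ have been chosen so that $\Psi=\id$ on $[i+1,m]$, regardless of the remaining choices. Let $S$ be the composition of the maps that follow the first $\sigma_i$.

The factors of $S$ of index $i$ are ordinary and move the point $i$ down, and there is at least one of them by \ref{W1}. The other factors fix $i$. So the inverse of each factor carries $[i,m]$ into itself, and $S^{-1}(i)>i$. Maps of index less than $i$ are trivial on $[i,m]$, so $S^{-1}|_{[i,m]}$ is already determined.

By \ref{W2}, the letters before the first $\sigma_i$ have index less than $i$. Hence $S=\Psi=\id$ on $[i+1,m]$, and $S^{-1}$ maps $[i,i+1]$ onto $[i+q,i+1]$ for some $q\in(0,1)$. Use Lemma~\ref{lem:large}(a), with $\kappa$ linear, to give the first $\sigma_i$ a map that equals $S^{-1}$ on $[i,i+1]$. Then $\Psi=\id$ on $[i,m]$.

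These choices involve $\eps$ only through the special twists, which range over a compact set. Each $q$ depends continuously on those twists, so it stays in a compact subset of $(0,1)$. This bounds the slope of $\kappa$ away from $0$ and $\infty$. By induction, the same holds for the slopes of $u$, of $f$, and of the new crossing map.

The indices $i<t$ are handled by the mirror argument. Reversing $w$ and replacing each index $i$ by $m-i$ turns \ref{W3} into \ref{W2}.
\end{proof}

Now translate coordinates so that $t$ becomes $0$. Let $A$, $B$ and $C$ be the maps at the first, second and last $\sigma_t$, and write
\[
\Psi=X_3\,C\,X_2\,B\,X_1\,A\,X_0,\qquad M=X_2\,B\,X_1,
\]
where the $X_j$ are the compositions of the remaining maps. Only $A$ and $C$ are still unknown. By Claim~\ref{claim:outer}, the slopes of all $X_j^{\pm1}$ are at most a constant $K\ge1$ independent of $\eps$. Fix $\eps<K^{-3}$.

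\begin{claim}\label{claim:facts}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item $X_0=X_1=\id$ on $[0,\infty)$, $X_3=\id$ on $(-\infty,0]$, and $X_2(0)\le0$.
\item $X_1(-1)=-1$.
\item $X_0(-1)\le-1=MX_0(-1)$ and $M(1)=X_3^{-1}(1)\ge1$.
\end{enumerate}
\end{claim}

\begin{proof}
By \ref{W2}--\ref{W4}, the maps $X_0$ and $X_1$ involve only indices below $t$, and $X_3$ involves only indices above $t$. The factors of $X_2$ of index $t$ are ordinary. This gives (a).

Only maps of index $t-1$ can move the point $-1$. By \ref{W4}, either none or all of them are factors of $X_1$. Since $\Psi(-1)=-1$, we get (b).

For (c), follow the point $-1$ through the word. Before the last $\sigma_{t-1}$, no map raises $-1$, so the point stays in $(-\infty,-1]$. After the last $\sigma_{t-1}$, every map fixes $-1$, so the point must already be back at $-1$. By \ref{W3}, this happens before $C$. (If $t=1$, the point never moves.) This proves the first half of (c), and the second half is its mirror.
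\end{proof}

Put
\[
r=M(\tfrac12)=X_2(\eps-\tfrac12),\qquad x_0=X_0^{-1}(-\tfrac12),\qquad y_0=X_3(r+1).
\]
Claim~\ref{claim:facts} gives $-1<r<0$, $-1<x_0<0$ and $0<y_0<1$.

Let $a$ and $a'$ be the twists of $A$ and $C$. Choose piecewise linear homeomorphisms
\[
\kappa\colon[0,a-1]\to[0,\tfrac12],\qquad \kappa'\colon[0,a'-1]\to[0,-r],
\]
such that $\kappa$ has slope at most $\eps$ to the left of $y_0+a-2$, and $\kappa'$ has slope at most $\eps$ to the left of $a'-2-x_0$. This is possible because these points are less than $a-1$ and $a'-1$, respectively. Extend both maps by the identity to negative numbers, and set
\[
G(y)=\kappa(y+a-2),\qquad G'(x)=-\kappa'(a'-2-x).
\]

Let $A=A_u$ be given by Lemma~\ref{lem:large}(a) with $\kappa$ and an unknown $u\colon[0,1]\to[\frac12,1]$. Let $C=C_v$ be given by Lemma~\ref{lem:large}(b) with $\kappa'$ and an unknown $v\colon[-1,0]\to[-1,r]$. By Claim~\ref{claim:outer} and Claim~\ref{claim:facts}(a), we have $\Psi=\id$ as soon as
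\begin{align}
v&=M\,A_u\,X_0&&\text{on }[-1,0],\label{eq:v}\\
u&=M^{-1}C_v^{-1}X_3^{-1}&&\text{on }[0,1].\label{eq:u}
\end{align}
By Claim~\ref{claim:facts}, the right sides are always homeomorphisms onto $[-1,r]$ and $[\frac12,1]$, respectively. Given $u$, define $v$ by \eqref{eq:v}, and let $\mathcal Tu$ be the right side of \eqref{eq:u}. We need a fixed point of $\mathcal T$. The following maps, which do not depend on $u$, will describe $\mathcal T$:
\[
\alpha(y)=X_3\bigl(MG(y)+1\bigr)\quad(0\le y\le1),\qquad
\beta(z)=M^{-1}G'X_0^{-1}(z-1)\quad(\tfrac12\le z\le1).
\]

\begin{claim}\label{claim:T}
The map $\alpha$ sends $[0,1]$ onto $[\alpha(0),y_0]\subset[0,y_0]$, and $\beta$ sends $[\frac12,1]$ into itself. Moreover $(\mathcal Tu)\circ\alpha=\beta\circ u$, and outside the image of $\alpha$ the map $\mathcal Tu$ does not depend on $u$.
\end{claim}

\begin{proof}
The map $x\mapsto X_3(v(x)+1)$ parametrizes $[0,y_0]$ by $[-1,0]$, and Lemma~\ref{lem:large}(b) gives
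\begin{equation}\label{eq:T}
(\mathcal Tu)\bigl(X_3(v(x)+1)\bigr)=M^{-1}G'(x).
\end{equation}
If $x\in[x_0,0]$, then $x=X_0^{-1}(u(y)-1)$ for a unique $y\in[0,1]$, and $v(x)=MG(y)$ by Lemma~\ref{lem:large}(a). In this case \eqref{eq:T} reads $(\mathcal Tu)(\alpha(y))=\beta(u(y))$. This also proves the statements about the images of $\alpha$ and $\beta$.

If $x\in[-1,x_0]$, then $X_0(x)\le-\frac12$, so $v(x)$ does not depend on $u$. By \eqref{eq:T}, neither does $\mathcal Tu$ on $[0,\alpha(0)]$. Finally, $\mathcal Tu$ on $[y_0,1]$ involves $C_v^{-1}$ only on $[r+1,\infty)$, where it does not depend on $v$.
\end{proof}

\begin{claim}\label{claim:contract}
The maps $\alpha|_{[0,y_0]}$ and $\beta$ are contractions.
\end{claim}

\begin{proof}
Both maps are piecewise linear, so it suffices to bound their slopes. We use \eqref{eq:linear} for $B$.

On $[0,y_0]$, the map $G$ takes values in $(-1,\frac12]$. Where $G<0$, it has slope $1$, and $X_1G$ lies in $[-1,0]$, where $B$ has slope $\eps$. Where $G>0$, it has slope at most $\eps$, and $BX_1$ has slope $1$ on $[0,\frac12]$. So $\alpha$ has slope at most $K^3\eps<1$.

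Since $\beta$ takes values in $[\frac12,1]$, where $X_1=\id$, we have $\beta(z)=B^{-1}X_2^{-1}G'(x)$ with $x=X_0^{-1}(z-1)\in[x_0,0]$. On $B[\frac12,1]$, the map $B^{-1}$ has slope at most $1$, and it has slope $\eps$ at positive points. Where $G'>0$, it has slope $1$, and $X_2^{-1}G'>0$ because $X_2(0)\le0$. Where $G'<0$, it has slope at most $\eps$. So $\beta$ has slope at most $K^2\eps<1$.
\end{proof}

The nested intervals $I_j=\alpha^j[0,1]$ and $J_j=\beta^j[\frac12,1]$ therefore shrink to points. Choose any $u_0$ and put $u_1=\mathcal Tu_0$. By Claim~\ref{claim:T}, $u_1$ carries $I_1$ onto $J_1$. Define
\[
u=\beta^j\circ u_1\circ\alpha^{-j}\quad\text{on }I_j\setminus I_{j+1}\qquad(j\ge0),
\]
and let $u$ send the point $\bigcap I_j$ to the point $\bigcap J_j$. This is an increasing bijection from $[0,1]$ to $[\frac12,1]$, hence a homeomorphism. It agrees with $u_1$ outside $I_1$ and satisfies $u\circ\alpha=\beta\circ u$. Claim~\ref{claim:T} now gives $\mathcal Tu=u$, both outside $I_1$ and on $I_1$.
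\end{proof}

\section{Choosing the braid word}\label{sec:word}

In this section, we obtain Properties \ref{W1}--\ref{W4}. This is the only step that uses the hypothesis about Hopf links.

\begin{theorem}\label{thm:word}
Let $L$ be a link as in the Main Theorem. Then $L$ is the closure of a positive word that satisfies \ref{W1}--\ref{W4} for some $t$.
\end{theorem}

\begin{proof}
Since $L$ is non-split, it is the closure of a positive word in which every generator occurs. Among all such words, on any number $m$ of strands, choose $w$ with the least sum of indices. We have $m\ge2$ because $L$ is not the unknot.

Each generator occurs at least twice (compare \cite[Lemma~4.1]{Kri25}). Indeed, suppose that $\sigma_i$ occurs once. After cyclic permutation and commutations, $w=w_-\sigma_iw_+$, where $w_-$ has indices below $i$ and $w_+$ has indices above $i$. Thus $L$ is a connected sum of the closures of $w_-$ and $w_+$. Deleting $\sigma_i$ and lowering each index in $w_+$ by one gives a word on $m-1$ strands for the same connected sum. This contradicts minimality.

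Read $w$ cyclically. An \emph{$i$-brick} is the part of $w$ between two consecutive letters $\sigma_i$. Call the index $i$ \emph{plain} if $\sigma_i$ occurs exactly twice and one of the two $i$-bricks contains no $\sigma_{i-1}$.

Suppose that every index is plain. Then $w$ is conjugate to $w'\sigma_{m-1}^2$, where $w'$ is a word on $m-1$ strands whose indices are all plain. By induction, $L$ is a connected sum of Hopf links, which is excluded.

So there is a largest index $j$ that is not plain. Either $j=m-1$ or $j+1$ is plain. In both cases all letters $\sigma_{j+1}$ lie in one $j$-brick, so another $j$-brick contains none of them. We may therefore define $t$ as the least index that is not plain and has a $t$-brick $b$ containing no $\sigma_{t+1}$.

If $b$ contained exactly one $\sigma_{t-1}$, commutations would produce the subword $\sigma_t\sigma_{t-1}\sigma_t$. Replacing it by $\sigma_{t-1}\sigma_t\sigma_{t-1}$ would lower the sum of the indices.

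If $b$ contained at least two but not all of the letters $\sigma_{t-1}$, then $\sigma_{t-1}$ would occur at least three times. The index $t-1$ would not be plain, and $b$ would contain a $(t-1)$-brick with no $\sigma_t$. This contradicts the choice of $t$.

Hence $b$ contains none or all of the letters $\sigma_{t-1}$. As $t$ is not plain, $\sigma_t$ must occur at least three times. Permute $w$ cyclically so that it begins with the $\sigma_t$ that opens $b$. Then \ref{W1} and \ref{W4} hold.

Next, for $i=t,\dots,m-2$ in turn, take the letters of index greater than $i$ that precede the first $\sigma_i$. Commute them to the front of the word, and then cycle them to the end. This preserves the order of the letters of index at most $i$, so we obtain \ref{W2}.

Finally, for $i=t,t-1,\dots,2$ in turn, take the letters of index less than $i$ that follow the last $\sigma_i$. Commute them to the end, and then cycle them to the front. This preserves the order of the letters of index at least $i$, so we obtain \ref{W3} and keep \ref{W2}. Neither procedure moves a letter $\sigma_{t\pm1}$ into or out of $b$, so \ref{W4} still holds.
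\end{proof}

\section{Conclusion}\label{sec:conclusion}

The three theorems above now combine directly.

\begin{proof}[Proof of the Main Theorem]
By Theorem~\ref{thm:word}, $L$ is the closure of a word satisfying \ref{W1}--\ref{W4}. The component $L_k$ is a closed braid with $m_k$ strands and $N_k$ crossings, so Seifert's algorithm gives
\[
2g(L_k)-1\le N_k-m_k .
\]
Hence the rational number $\theta_k=N_k-s_k$ is greater than $m_k$. Theorem~\ref{thm:solve} provides crossing maps that have these twist sums and satisfy the holonomy equation. By Theorem~\ref{thm:criterion}, they define a co-oriented taut foliation on the surgery with multislope $(s_1,\dots,s_n)$.
\end{proof}

\begin{thebibliography}{KMOS07}

\bibitem[BD16]{BD16}
S.~Baader and P.~Dehornoy, \emph{Trefoil plumbing}, Proc. Amer. Math. Soc. \textbf{144} (2016), 387--397.

\bibitem[BGW13]{BGW13}
S.~Boyer, C.~McA. Gordon, and L.~Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356} (2013), 1213--1245.

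\bibitem[Bow16]{Bow16}
J.~Bowden, \emph{Approximating $C^0$-foliations by contact structures}, Geom. Funct. Anal. \textbf{26} (2016), 1255--1296.

\bibitem[Cal01]{Cal01}
D.~Calegari, \emph{Leafwise smoothing laminations}, Algebr. Geom. Topol. \textbf{1} (2001), 579--585.

\bibitem[Gab92]{Gab92}
D.~Gabai, \emph{Taut foliations of $3$-manifolds and suspensions of $S^1$}, Ann. Inst. Fourier \textbf{42} (1992), 193--208.

\bibitem[Juh15]{Juh15}
A.~Juh\'asz, \emph{A survey of Heegaard Floer homology}, New Ideas in Low Dimensional Topology, World Scientific, 2015, 237--296.

\bibitem[KMOS07]{KMOS07}
P.~Kronheimer, T.~Mrowka, P.~Ozsv\'ath, and Z.~Szab\'o, \emph{Monopoles and lens space surgeries}, Ann. of Math. \textbf{165} (2007), 457--546.

\bibitem[KR17]{KR17}
W.~Kazez and R.~Roberts, \emph{$C^0$ approximations of foliations}, Geom. Topol. \textbf{21} (2017), 3601--3657.

\bibitem[Kri20]{Kri20}
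S.~Krishna, \emph{Taut foliations, positive $3$-braids, and the L-space conjecture}, J. Topol. \textbf{13} (2020), 1003--1033.

\bibitem[Kri25]{Kri25}
S.~Krishna, \emph{Taut foliations, braid positivity, and unknot detection}, arXiv:2312.00196.

\bibitem[Li02]{Li02}
T.~Li, \emph{Laminar branched surfaces in $3$-manifolds}, Geom. Topol. \textbf{6} (2002), 153--194.

\bibitem[Li03]{Li03}
T.~Li, \emph{Boundary train tracks of laminar branched surfaces}, Proc. Sympos. Pure Math. \textbf{71}, Amer. Math. Soc., 2003, 269--285.

\bibitem[MZ26]{MZ26}
T.~Massoni and J.~Zung, \emph{Ziggurats, taut foliations, and contact structures}, arXiv:2608.30031.

\bibitem[Nie26]{Nie26}
Z.~Nie, \emph{Positive braid closures and taut foliations}, arXiv:2602.17863.

\bibitem[OS03]{OS03}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. \textbf{7} (2003), 185--224.

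\bibitem[OS04]{OS04}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004), 311--334.

\bibitem[Rob01]{Rob01}
R.~Roberts, \emph{Taut foliations in punctured surface bundles, II}, Proc. London Math. Soc. \textbf{83} (2001), 443--471.

\bibitem[RR17]{RR17}
J.~Rasmussen and S.~D. Rasmussen, \emph{Floer simple manifolds and L-space intervals}, Adv. Math. \textbf{322} (2017), 738--805.

\end{thebibliography}

\end{document}
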